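\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Duality for unnormalized weak transport]{A short proof of duality for weak optimal transport with unnormalized kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the duality and primal attainment theorems of Chon\'e, Gozlan and Kramarz for weak optimal transport with unnormalized kernels. The dual potentials are written explicitly in terms of affine minorants of the cost, and one application of the Hahn--Banach theorem provides a matching transport plan. The same argument yields their dual attainment theorem for conical costs and their variant of Strassen's theorem, both under fewer assumptions.
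\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a new proof of the Kantorovich type duality theorem obtained by Chon\'e, Gozlan and Kramarz \cite{CGK23} for an unnormalized version of the weak optimal transport problem of \cite{GRST17}.

Let $\mu$ and $\nu$ be Borel probability measures on compact metrizable spaces $\X$ and $\Y$, and let $\mathcal{M}(\Y)$ be the cone of finite nonnegative measures on $\Y$. We write $\mathcal{Q}(\mu,\nu)$ for the set of \emph{nonnegative kernels} sending $\mu$ to $\nu$, that is, of measurable families $q=(q^x)_{x\in\X}$ in $\mathcal{M}(\Y)$ for which $\mu q:=\int q^x\,\mu(dx)$ equals $\nu$. The transport problem attached to a cost $c:\X\times\mathcal{M}(\Y)\to\R$ is
\begin{equation}\label{eq:primal}
\mathcal{I}_c(\mu,\nu)=\inf_{q\in\mathcal{Q}(\mu,\nu)}I_c^\mu[q],\qquad I_c^\mu[q]=\int c(x,q^x)\,\mu(dx).
\end{equation}
In the labor market model that motivates \cite{CGK23}, $q^x$ is the workforce of a firm of type $x$, and its size is not prescribed. This freedom is also the source of the mathematical difficulty: along a minimizing sequence, mass may concentrate on a $\mu$-null set, where its price is given by the recession function
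\[
c'_\infty(x,m)=\lim_{t\to\infty}\frac{c(x,tm)}{t}.
\]
The following assumptions come from \cite{CGK23}.
\begin{itemize}
\item Assumption (A): there are continuous functions $a_k$ on $\X$ and $b_k$ on $\X\times\Y$ with
\begin{equation}\label{eq:A}\tag{A}
c(x,m)=\sup_{k\geq0}\Big\{a_k(x)+\int b_k(x,y)\,m(dy)\Big\},\qquad x\in\X,\ m\in\mathcal{M}(\Y).
\end{equation}
\item Assumption (B): $c'_\infty(x,m)=+\infty$ whenever $m\neq0$.
\item Assumption (C): $c(\,\cdot\,,m)$ and $c'_\infty(\,\cdot\,,m)$ are continuous for each $m$, and $c'_\infty(x,p)$ is bounded from above uniformly over $x\in\X$ and probability measures $p$.
\end{itemize}

The main theorem of \cite{CGK23} (Theorem 3.2 there) is the formula
\begin{equation}\label{eq:duality}
\mathcal{I}_c(\mu,\nu)=\sup_{f\in\mathcal{C}(\Y)}\Big\{\int K_cf\,d\mu-\int f\,d\nu\Big\},
\qquad
K_cf(x)=\inf_{m\in\mathcal{M}(\Y)}\Big\{\int f\,dm+c(x,m)\Big\}.
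\end{equation}
It holds under (A) and an approximation property (Approx), recalled in Section \ref{sec:1}, and in particular under (A) and either (B) or (C). Under (A) and (B), the infimum in \eqref{eq:primal} is moreover attained \cite[Theorem 2.2]{CGK23}. Our Theorem \ref{thm:main} contains all these statements. It also shows that, for \eqref{eq:duality}, Assumptions (B) and (C) can be replaced by a condition weaker than both: upper semicontinuity of $c'_\infty$ in $x$.

The idea is the following. If $a(x)+\int b(x,y)\,m(dy)$ is a continuous affine minorant of $c$, then $f(y)=-\min_x b(x,y)$ is a continuous potential with $K_cf\geq a$. Hence $\int a\,d\mu+\int\min_x b\,d\nu$ is at most the dual value. The Hahn--Banach theorem turns these inequalities into a single plan $\pi$ for which $\int a\,d\mu+\int b\,d\pi$ is at most the dual value for all minorants at once. Since minorants can be glued along $x$, the cost of $\pi$ obeys the same bound.

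Let us compare this with earlier arguments. The only previous proof of \eqref{eq:duality} known to us is that of \cite{CGK23}, in the corrected arXiv version, whose numbering we use. Following Alibert, Bouchitt\'e and Champion \cite{ABC19}, it studies a relaxed optimal value as a function of the two marginals. This function is extended to measures of arbitrary masses, shown to be jointly convex and lower semicontinuous where the first marginal has full support, and then identified with its biconjugate. Case (C) relies in addition on the mollifiers of Lott and Villani \cite{LV09}. For probability kernels, the proofs in \cite{BBP19,BPRS25} also go through semicontinuity of the value and biconjugation, and they compute the conjugate with a measurable selection theorem. None of these steps occurs below: the marginals stay fixed, and we never extract a convergent sequence of plans. Besides integration theory (including Lebesgue decomposition and disintegration), the proof of Theorem \ref{thm:main} uses only the theorems of Hahn--Banach and Riesz.

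Our two ingredients are classical. Building couplings by separation goes back to Strassen \cite{Str65}; see \cite{KMP25} for a recent separation proof of duality in a linear problem without mass conservation. Gluing by continuous partitions of unity belongs to the theory of convex functionals of measures, for which we refer to Bouchitt\'e and Valadier \cite{BV88} and to \cite[Section 2.6]{AFP00}. Indeed, Lemma \ref{lem:glue} is one half of a representation formula that is used in \cite[Appendix A.1]{CGK23} to obtain semicontinuity, and we include a short proof of it. The simplification comes from noticing that the glued minorants already supply the dual potentials.

The method also gives the two other results highlighted in \cite{CGK23}. Theorem \ref{thm:conical} recovers duality and dual attainment for conical costs \cite[Theorem 5.1]{CGK23}, with one hypothesis removed. Theorem \ref{thm:strassen} recovers the Strassen type result \cite[Theorem 5.2]{CGK23} for all probability measures with a finite first moment. In this generality, the latter result is due to Schrott and Toneian \cite{ST23}, who reduce to the sphere, treat finitely supported $\mu$ by subdifferential calculus, and conclude by a compactness argument for kernels. Here it follows directly from the separation lemma.

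Section \ref{sec:1} sets up the notation and proves the gluing lemma. Section \ref{sec:2} completes the proof of the main theorem. Section \ref{sec:3} contains the two applications.

\tableofcontents

\section{The extended functional and affine minorants}\label{sec:1}

In this section, we recall how a cost is assigned to plans that charge $\mu$-null sets, and we bound this cost using affine minorants of $c$. Assumption (A) is in force throughout Sections \ref{sec:1} and \ref{sec:2}.

\subsection{Definitions and notation}
We write $\mathcal{C}(\,\cdot\,)$ for continuous functions and $\mathcal{P}(\,\cdot\,)$ for Borel probability measures. The support of $\mu$ is denoted by $S$, and $\Pi(S,\nu)$ is the set of $\pi\in\mathcal{P}(S\times\Y)$ with second marginal $\nu$.

For all $k\geq 0$ and $t>0$, Assumption (A) gives
\[
a_k(x)+t\int b_k(x,y)\,m(dy)\leq c(x,tm)\leq c(x,0)+t\,\sup_{j\geq0}\int b_j(x,y)\,m(dy),
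\]
and therefore
\begin{equation}\label{eq:rec}
c'_\infty(x,m)=\sup_{k\geq0}\int b_k(x,y)\,m(dy).
\end{equation}
The terms with $k=0$ show that all the integrals of $c$ and $c'_\infty$ below are well defined in $(-\infty,+\infty]$. The function $K_cf$ is Borel, since restricting its defining infimum to the compact set $\{m:m(\Y)\leq n\}$ gives, for each $n$, a lower semicontinuous function of $x$. We set $\int K_cf\,d\mu=-\infty$ if its negative part is not integrable.

Let $\pi\in\mathcal{P}(\X\times\Y)$. Write its first marginal as $N\mu+\sigma$ with $\sigma\perp\mu$, let $(\pi^x)$ be its disintegration with respect to this marginal, and choose a Borel set $E$ with $\mu(E)=1$ and $\sigma(E)=0$. Setting $q^x=N(x)\pi^x$ for $x\in E$ and $q^x=\pi^x$ for $x\notin E$, we get
\begin{equation}\label{eq:dec}
\pi(dxdy)=(\mu+\sigma)(dx)\,q^x(dy).
\end{equation}
In this notation, the extended functional of \cite{CGK23} reads
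\[
\bar I_c^\mu[\pi]=\int c(x,q^x)\,\mu(dx)+\int c'_\infty(x,q^x)\,\sigma(dx).
\]
We consider two further assumptions. The first is that of \cite{CGK23}, required here only for the given pair $(\mu,\nu)$. The second follows from (B) as well as from (C).
\begin{itemize}
\item Assumption (Approx): each $\pi\in\Pi(S,\nu)$ is the weak limit of plans $\mu(dx)q_n^x(dy)$, where $q_n\in\mathcal{Q}(\mu,\nu)$ and $I_c^\mu[q_n]\to\bar I_c^\mu[\pi]$.
\item Assumption (U): for each $p\in\mathcal{P}(\Y)$, the function $c'_\infty(\,\cdot\,,p):\X\to(-\infty,+\infty]$ is upper semicontinuous.
\end{itemize}
Finally, a \emph{weak solution} of \eqref{eq:primal} is a weak limit of plans $\mu(dx)q_n^x(dy)$ along a minimizing sequence $(q_n)$, and a \emph{strong solution} is a plan $\mu(dx)q^x(dy)$ where $q$ is a minimizer.

\subsection{Gluing affine minorants}
Let $\mathcal{H}$ be the set of pairs $(a,b)$ of the form
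\[
a(x)=\sum_{k=0}^n\theta_k(x)a_k(x),\qquad b(x,y)=\sum_{k=0}^n\theta_k(x)b_k(x,y),
\]
where $n\geq0$ and $\theta_0,\ldots,\theta_n:\X\to[0,1]$ are continuous with sum $1$. This set is convex, and it is even stable under convex combinations whose weights are continuous functions of $x$. By (A), each $(a,b)\in\mathcal{H}$ satisfies
\begin{equation}\label{eq:minorant}
a(x)+\int b(x,y)\,m(dy)\leq c(x,m),\qquad x\in\X,\ m\in\mathcal{M}(\Y).
\end{equation}

\begin{lem}\label{lem:glue}
For every $\pi\in\mathcal{P}(\X\times\Y)$,
\[
\bar I_c^\mu[\pi]\leq\sup_{(a,b)\in\mathcal{H}}\Big\{\int a\,d\mu+\int b\,d\pi\Big\}.
\]
\end{lem}

\begin{proof}
Call $s$ the supremum, decompose $\pi$ as in \eqref{eq:dec} and put $\rho=\mu+\sigma$. Let $\mathcal{G}$ be the closure in $L^1(\rho)$ of the set of functions
\[
g_{a,b}(x)=\mathbf{1}_E(x)a(x)+\int b(x,y)\,q^x(dy),\qquad (a,b)\in\mathcal{H}.
\]
Since $\int g_{a,b}\,d\rho=\int a\,d\mu+\int b\,d\pi$, we have $\int g\,d\rho\leq s$ for all $g\in\mathcal{G}$.

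If $g,g'\in\mathcal{G}$ and $\theta:\X\to[0,1]$ is continuous, then $\theta g+(1-\theta)g'\in\mathcal{G}$, by the stability of $\mathcal{H}$. As $\mathcal{C}(\X)$ is dense in $L^1(\rho)$, some sequence of such weights $\theta$ tends $\rho$-a.e.\ to $\mathbf{1}_{\{g\geq g'\}}$. So $\max(g,g')\in\mathcal{G}$ by dominated convergence. It follows that $\int\max_{k\leq n}g_{a_k,b_k}\,d\rho\leq s$ for all $n$. By (A) and \eqref{eq:rec}, the integrand increases to $c(x,q^x)$ on $E$ and to $c'_\infty(x,q^x)$ outside $E$. Monotone convergence concludes the proof.
\end{proof}

\section{Duality and primal attainment}\label{sec:2}

We first construct a plan whose extended cost is at most the dual value. We then deal with its singular part and deduce the main theorem.

\subsection{Construction of a plan by separation}
In the next lemma, $S$ may be any nonempty compact metrizable space.

\begin{lem}\label{lem:sep}
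Let $\mathcal{B}\subset\mathcal{C}(S\times\Y)$ be a nonempty convex set such that
\begin{equation}\label{eq:hyp}
\int\min_{x\in S}b(x,y)\,\nu(dy)\leq0
\end{equation}
for all $b\in\mathcal{B}$. Then there is $\pi\in\Pi(S,\nu)$ such that $\int b\,d\pi\leq0$ for all $b\in\mathcal{B}$.
\end{lem}

\begin{proof}
The functions $b(x,y)+f(y)$, with $b\in\mathcal{B}$, $f\in\mathcal{C}(\Y)$ and $\int f\,d\nu=0$, form a convex set $\mathcal{U}$ and still satisfy \eqref{eq:hyp}. So $\mathcal{U}$ does not meet the open convex cone $\mathcal{V}\subset\mathcal{C}(S\times\Y)$ of strictly positive functions. By the Hahn--Banach theorem, some nonzero continuous linear form $\ell$ satisfies $\sup_{\mathcal{U}}\ell\leq\inf_{\mathcal{V}}\ell$. This infimum is finite, hence zero, because $\mathcal{V}$ is a cone. By the Riesz theorem, $\ell$ is then a positive multiple of a probability measure $\pi$, and $\int(b+f)\,d\pi\leq0$ for all $b,f$ as above. Replacing $f$ by $tf$, $t\in\R$, shows that $\int f(y)\,\pi(dxdy)=0$ whenever $\int f\,d\nu=0$. Thus the second marginal of $\pi$ is $\nu$.
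\end{proof}

We return to $S=\mathrm{Supp}(\mu)$ and define
\[
f_b(y)=-\min_{x\in S}b(x,y),\qquad
\mathcal{D}_c=\sup_{(a,b)\in\mathcal{H}}\Big\{\int a\,d\mu-\int f_b\,d\nu\Big\}.
\]

\begin{prop}\label{prop:chain}
Under Assumption (A), there is $\pi\in\Pi(S,\nu)$ such that
\begin{equation}\label{eq:chain}
\bar I_c^\mu[\pi]\leq\mathcal{D}_c\leq\sup_{f\in\mathcal{C}(\Y)}\Big\{\int K_cf\,d\mu-\int f\,d\nu\Big\}\leq\mathcal{I}_c(\mu,\nu).
\end{equation}
\end{prop}

\begin{proof}
For the last inequality, integrate $K_cf(x)\leq\int f\,dq^x+c(x,q^x)$ with $q\in\mathcal{Q}(\mu,\nu)$. For the middle one, note that $f_b$ is continuous and $f_b+b\geq0$ on $S\times\Y$, so that $K_cf_b\geq a$ on $S$ by \eqref{eq:minorant}.

If $\mathcal{D}_c=+\infty$, the first inequality holds with $\pi=\mu\otimes\nu$. Otherwise, the functions $b+\int a\,d\mu-\mathcal{D}_c$, $(a,b)\in\mathcal{H}$, form a convex set and satisfy \eqref{eq:hyp}, by definition of $\mathcal{D}_c$. Lemma \ref{lem:sep} gives $\pi\in\Pi(S,\nu)$ with $\int a\,d\mu+\int b\,d\pi\leq\mathcal{D}_c$ for all $(a,b)\in\mathcal{H}$, and Lemma \ref{lem:glue} gives $\bar I_c^\mu[\pi]\leq\mathcal{D}_c$.
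\end{proof}

\subsection{Spreading the singular part}
Proposition \ref{prop:chain} is all that is needed under (Approx) or (B). To cover (U), and with it (C), we spread the singular mass over small balls. This is a lighter form of the smoothing in \cite[Appendix A.2]{CGK23}: the absolutely continuous part is left in place.

\begin{lem}\label{lem:spread}
Under Assumptions (A) and (U), $\mathcal{I}_c(\mu,\nu)\leq\bar I_c^\mu[\pi]$ for every $\pi\in\Pi(S,\nu)$.
\end{lem}

\begin{proof}
Decompose $\pi$ as in \eqref{eq:dec}, and fix a metric on $\X$ and $\ep>0$. The measure $\sigma$ is carried by $S\setminus E$. For $z$ in this set, $q^z$ is a probability measure and the balls $B(z,1/n)$, $n\geq1$, have positive $\mu$-measure. By (U), there is a first one among them, say $B_z$, such that
\begin{equation}\label{eq:ball}
\frac{1}{\mu(B_z)}\int_{B_z}c'_\infty(x,q^z)\,\mu(dx)\leq c'_\infty(z,q^z)+\ep.
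\end{equation}
By \eqref{eq:rec}, the integrand is bounded from below and Borel in $(x,z)$. By Fubini's theorem, the radius of $B_z$ is therefore Borel in $z$, and $\kappa(x,z)=\mathbf{1}_{B_z}(x)/\mu(B_z)$ is Borel. Set
\[
r^x=\int\kappa(x,z)\,q^z\,\sigma(dz).
\]
Since $\int\kappa(x,z)\,\mu(dx)=1$, we have $\mu r=\sigma q$. Thus $r^x$ is finite outside a $\mu$-null set, on which we replace it by $0$, and $q+r\in\mathcal{Q}(\mu,\nu)$. Bounding each term of the supremum in (A) with the help of \eqref{eq:rec}, we get, for $\mu$-a.e.\ $x$,
\[
c(x,q^x+r^x)\leq c(x,q^x)+\int\kappa(x,z)\,c'_\infty(x,q^z)\,\sigma(dz).
\]
Integrating against $\mu$ and using \eqref{eq:ball} yields $I_c^\mu[q+r]\leq\bar I_c^\mu[\pi]+\ep$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\mu\in\mathcal{P}(\X)$, $\nu\in\mathcal{P}(\Y)$, and let $c:\X\times\mathcal{M}(\Y)\to\R$ satisfy Assumption (A).
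\begin{itemize}
\item[$(i)$] Under (Approx) or (U), and in particular under (B) or (C), the duality formula \eqref{eq:duality} holds in $(-\infty,+\infty]$.
\item[$(ii)$] Under (B), the infimum in \eqref{eq:primal} is attained. If it is finite, every weak solution is strong.
\end{itemize}
\end{thm}

\begin{proof}
$(i)$ Take $\pi$ as in Proposition \ref{prop:chain}. We have $\mathcal{I}_c(\mu,\nu)\leq\bar I_c^\mu[\pi]$, directly under (Approx) and by Lemma \ref{lem:spread} under (U). Hence all the terms of \eqref{eq:chain} are equal.

$(ii)$ If $\mathcal{I}_c(\mu,\nu)=+\infty$, the constant kernel $q^x=\nu$ is optimal. Suppose that $\mathcal{I}_c(\mu,\nu)$ is finite. Under (B), $\bar I_c^\mu[\pi]<+\infty$ forces $\sigma=0$ in \eqref{eq:dec}. So any plan $\pi$ with second marginal $\nu$ and $\bar I_c^\mu[\pi]\leq\mathcal{I}_c(\mu,\nu)$ is a strong solution. This applies to the plan of Proposition \ref{prop:chain}. By Lemma \ref{lem:glue}, it also applies to any weak solution $\pi$: integrating \eqref{eq:minorant} along the minimizing sequence and passing to the limit gives $\int a\,d\mu+\int b\,d\pi\leq\mathcal{I}_c(\mu,\nu)$ for all $(a,b)\in\mathcal{H}$.
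\end{proof}

\begin{rem}
Assumption (A) alone does not imply \eqref{eq:duality}. Let $\X=\Y=[0,1]$, let $\mu$ be the Lebesgue measure and $\nu=\delta_0$, and take $a_k=0$, $b_k(x,y)=\min(1,k|x-y|)$. Then $c(x,m)=m(\Y\setminus\{x\})$ and $\mathcal{I}_c(\mu,\nu)=1$. On the other hand $K_cf\leq0$, and $K_cf(x)=-\infty$ when $f(x)<0$. So only nonnegative continuous functions $f$ contribute, and the dual value is $0$.
\end{rem}

\section{Applications to conical costs and to the convex order}\label{sec:3}

We now derive the two other main results of \cite{CGK23}. Below, $|\cdot|$ is the Euclidean norm, and \emph{sublinear} means convex and positively $1$-homogeneous. Both proofs use an observation taken from the proof of \cite[Theorem 5.2]{CGK23}. If a plan \eqref{eq:dec} has second marginal $\nu$ on $\R^d$ and $\int y\,q^x(dy)=0$ for $\sigma$-a.e.\ $x$, then the kernel
\begin{equation}\label{eq:tilde}
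\tilde q^x=q^x+\sigma q
\end{equation}
belongs to $\mathcal{Q}(\mu,\nu)$ and satisfies $\int y\,\tilde q^x(dy)=\int y\,q^x(dy)$.

\subsection{Dual attainment for conical cost functions}
Let $\Y\subset\R^d$ be compact, with convex hull $\mathrm{co}(\Y)$, and let $\Z=\R_+\mathrm{co}(\Y)$. We consider $c(x,m)=F(x,\int y\,dm)$, where $F:\X\times\Z\to\R$ satisfies
\begin{equation}\label{eq:A'}\tag{A'}
F(x,z)=\sup_{k\geq0}\{a_k(x)+u_k(x)\cdot z\}
\end{equation}
with continuous $a_k:\X\to\R$ and $u_k:\X\to\R^d$. Then (A) holds with $b_k(x,y)=u_k(x)\cdot y$. Let $\Phi(\Z)$ be the set of lower semicontinuous sublinear functions $\varphi:\Z\to\R\cup\{+\infty\}$, and set
\[
Q_F\varphi(x)=\inf_{z\in\Z}\{\varphi(z)+F(x,z)\}.
\]
As $\Z$ is $\sigma$-compact, this function is Borel, for the same reason as $K_cf$.

\begin{thm}\label{thm:conical}
Assume \eqref{eq:A'} and that $M:=\sup_{y\in\Y\cup\{0\}}\int F(x,\lambda y)\,\mu(dx)$ is finite for some $\lambda>1$. Then
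\[
\mathcal{I}_c(\mu,\nu)=\max_{\varphi\in\Phi(\Z)\cap L^1(\nu)}\Big\{\int Q_F\varphi\,d\mu-\int\varphi\,d\nu\Big\},
\]
and every maximizer is at least $(\mathcal{I}_c(\mu,\nu)-M)/(\lambda-1)$ on $\mathrm{co}(\Y)$.
\end{thm}

In \cite[Theorem 5.1]{CGK23}, it is also assumed that $0\notin\mathrm{co}(\Y)$ or that $F$ satisfies the analogue of (C). We borrow the quadratic penalization and the a priori bounds from that proof. As in \cite{BPRS25}, the limit is taken with Koml\'os' theorem \cite{Kom67}: a bounded sequence in $L^1(\nu)$ has a subsequence whose Ces\`aro means converge $\nu$-a.e.

\begin{proof}
Write $\mathcal{I}=\mathcal{I}_c(\mu,\nu)$. By convexity, $\int F(x,z)\,\mu(dx)\leq M$ for $z\in\lambda\,\mathrm{co}(\Y\cup\{0\})$, so the constant kernel $\nu$ shows that $\mathcal{I}$ is finite. For $q\in\mathcal{Q}(\mu,\nu)$ and $\varphi\in\Phi(\Z)\cap L^1(\nu)$, Jensen's inequality gives $Q_F\varphi(x)\leq\int\varphi\,dq^x+c(x,q^x)$. Hence $\int Q_F\varphi\,d\mu-\int\varphi\,d\nu\leq\mathcal{I}$, and we must achieve equality.

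\smallskip
\noindent\textbf{Step 1.} We construct approximate maximizers. For $\ep>0$, let $c_\ep$ be the cost associated with $F(x,z)+\ep|z|^2$, which satisfies \eqref{eq:A'} because $|z|^2=\sup_{v\in\mathbb{Q}^d}\{2v\cdot z-|v|^2\}$. The recession function of $c_\ep$ is $0$ if $\int y\,dm=0$ and $+\infty$ otherwise. Since $\mathcal{I}_{c_\ep}(\mu,\nu)$ is finite, the plan $\pi$ given by Proposition \ref{prop:chain} for $c_\ep$ satisfies $\int y\,q^x(dy)=0$ for $\sigma$-a.e.\ $x$. By \eqref{eq:tilde},
\[
\mathcal{I}\leq I_c^\mu[\tilde q]\leq\bar I_{c_\ep}^\mu[\pi]\leq\mathcal{D}_{c_\ep}.
\]
Each $b$ in the definition of $\mathcal{D}_{c_\ep}$ has the form $u(x)\cdot y$, so $f_b$ is the restriction of the sublinear function $z\mapsto\max_{x\in S}(-u(x)\cdot z)$. Taking $\ep=\ep_n\to0$, we obtain $\alpha_n\in\mathcal{C}(\X)$ and sublinear $\varphi_n:\R^d\to\R$ such that
\begin{equation}\label{eq:approxmax}
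\alpha_n(x)\leq\varphi_n(z)+F(x,z)+\ep_n|z|^2\ \text{ on }S\times\Z,
\qquad
\int\alpha_n\,d\mu-\int\varphi_n\,d\nu\geq\mathcal{I}-\ep_n.
\end{equation}

\noindent\textbf{Step 2.} We pass to the limit. Let $R=\max_{y\in\Y}|y|$, and let $z_n$ minimize $\varphi_n$ on $\mathrm{co}(\Y)$. The choices $z=0$ and $z=\lambda z_n$ in \eqref{eq:approxmax} give
\begin{equation}\label{eq:bounds}
\int\varphi_n\,d\nu\leq M-\mathcal{I}+\ep_n,
\qquad
(\lambda-1)\min_{\mathrm{co}(\Y)}\varphi_n\geq\mathcal{I}-M-\ep_n(1+\lambda^2R^2).
\end{equation}
So $(\varphi_n)$ is bounded in $L^1(\nu)$. Averaging the triples $(\alpha_n,\varphi_n,\ep_n)$ preserves \eqref{eq:approxmax}, hence \eqref{eq:bounds}. By Koml\'os' theorem, we may thus assume that $\varphi_n$ converges $\nu$-a.e. Put $\alpha=\limsup_n\alpha_n$ on $S$ and $\varphi=\limsup_n\varphi_n$ on $\Z$. The function $\varphi$ is sublinear, and $\varphi>-\infty$ by \eqref{eq:bounds}. Fatou's lemma applies to both sequences, since $\alpha_n\leq F(\,\cdot\,,0)\in L^1(\mu)$ on $S$ and the $\varphi_n$ are uniformly bounded from below on $\Y$. Therefore $\varphi\in L^1(\nu)$ and
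\begin{equation}\label{eq:limit}
\alpha(x)\leq\varphi(z)+F(x,z)\ \text{ on }S\times\Z,
\qquad
\int\alpha\,d\mu-\int\varphi\,d\nu\geq\mathcal{I}.
\end{equation}

\noindent\textbf{Step 3.} We restore semicontinuity. Extend $\varphi$ by $+\infty$ outside $\Z$, let $\bar\varphi\leq\varphi$ be its lower semicontinuous envelope, and fix $w$ in the relative interior of $\{\varphi<+\infty\}$. By \cite[Theorems 7.4 and 7.5]{Roc70}, $\bar\varphi$ is convex, never equals $-\infty$, and $\bar\varphi(z)=\lim_{t\downarrow0}\varphi((1-t)z+tw)$ for all $z$. It is also positively homogeneous and bounded from below on $\Y$, so $\bar\varphi\in\Phi(\Z)\cap L^1(\nu)$. For $x\in S$ and $z\in\Z$, letting $t\downarrow0$ in
\[
\alpha(x)\leq\varphi((1-t)z+tw)+(1-t)F(x,z)+tF(x,w)
\]
gives $\alpha\leq Q_F\bar\varphi$ on $S$. By \eqref{eq:limit}, $\bar\varphi$ achieves the value $\mathcal{I}$. Finally, for any maximizer $\psi$, the triple $(Q_F\psi,\psi,0)$ satisfies \eqref{eq:approxmax}, and the argument leading to \eqref{eq:bounds} gives the stated lower bound.
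\end{proof}

\subsection{Strassen's theorem for sublinear functions}
The last result needs only Lemma \ref{lem:sep}. The weight $w$ in its proof plays the role of the reduction to the sphere in \cite{ST23}.

\begin{thm}\label{thm:strassen}
For $\mu,\nu\in\mathcal{P}(\R^d)$ with finite first moments, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\int\varphi\,d\mu\leq\int\varphi\,d\nu$ for every sublinear $\varphi:\R^d\to\R$;
\item[$(ii)$] some nonnegative kernel $q$ satisfies $\mu q=\nu$ and $\int y\,q^x(dy)=x$ for $\mu$-a.e.\ $x$.
\end{itemize}
\end{thm}

\begin{proof}
Under $(ii)$, Jensen's inequality gives $\varphi(x)\leq\int\varphi\,dq^x$ for $\mu$-a.e.\ $x$, and $(i)$ follows.

Assume $(i)$. Let $K$ be the compactification of $\R^d$ obtained by embedding it in the closed unit ball through $y\mapsto y/(1+|y|)$. Let $w(y)$ be the multiple of $1+|y|$ with $\int w\,d\nu=1$. Then $v(y)=y/w(y)$ extends continuously to $K$. For continuous $u:K\to\R^d$, set
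\[
b_u(x,y)=\int u(x')\cdot x'\,\mu(dx')-u(x)\cdot v(y),\qquad x,y\in K.
\]
The function $\varphi(z)=\max_{x\in K}u(x)\cdot z$ is sublinear, so
\[
\int\min_{x\in K}b_u(x,y)\,w(y)\,\nu(dy)=\int u(x)\cdot x\,\mu(dx)-\int\varphi\,d\nu\leq\int\varphi\,d\mu-\int\varphi\,d\nu\leq0.
\]
The $b_u$ form a vector space. Lemma \ref{lem:sep} therefore gives $\hat\pi\in\mathcal{P}(K\times K)$, with second marginal $w\nu$, such that $\int b_u\,d\hat\pi=0$ for all $u$. Then $\pi(dxdy)=w(y)^{-1}\hat\pi(dxdy)$ is a probability measure on $K\times\R^d$ with second marginal $\nu$, and
\[
\int u(x)\cdot y\,\pi(dxdy)=\int u(x)\cdot x\,\mu(dx)
\]
for all $u$. Decompose $\pi$ as in \eqref{eq:dec} and put $T(x)=\int y\,q^x(dy)$, which is $(\mu+\sigma)$-integrable. The last identity says that the vector measures $T(x)\,(\mu+\sigma)(dx)$ and $x\,\mu(dx)$ on $K$ coincide. As $\sigma\perp\mu$, it follows that $T(x)=x$ for $\mu$-a.e.\ $x$ and $T(x)=0$ for $\sigma$-a.e.\ $x$. The kernel \eqref{eq:tilde} thus satisfies $(ii)$.
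\end{proof}

\end{document}
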